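\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\begin{frontmatter}
\title{Auto-tuning unit norm frames: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unit norm tight frames of $N$ vectors in $M$ dimensions are the minimizers of the frame potential. Casazza, Fickus and Mixon proved that when $M$ and $N$ are relatively prime, gradient descent of this potential carries every sufficiently tight unit norm frame to a nearby unit norm tight frame at a linear rate. We give a short, self-contained proof of their theorem. It rests on one inequality, which bounds the gradient from below in terms of the gaps between the eigenvalues of the frame operator and the distances from their partial sums to the integers. The hypotheses are unchanged, and the constant in the distance estimate drops from order $M^{20}N^{8.5}$ to $\sqrt2\,M^{3/2}$. The same inequality shows that the algorithm converges, with no modification, when $M$ and $N$ have a common factor.
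\end{abstract}
\end{frontmatter}

\section{Introduction}

\textit{Unit norm tight frames} (UNTFs) are redundant analogs of orthonormal bases, valued for their resilience to noise and erasures~\cite{GKK,HP}. Approximate UNTFs are easier to come by than exact ones, and the \textit{Paulsen problem}~\cite{BC} asks how far the former must be moved to obtain the latter. Casazza, Fickus and Mixon~\cite{CFM} answered this question by analyzing a gradient descent which they called \textit{auto-tuning}. This paper gives a simpler proof of their convergence theorem, for the same algorithm and under the same hypotheses.

To fix notation, let $\bbH_M$ be a real or complex Hilbert space of dimension $M$, and let $\bbS_M^N$ be the set of sequences $F=\set{f_n}_{n=1}^N$ of unit vectors in $\bbH_M$. We identify $F$ with the matrix whose columns are the $f_n$. Its \textit{frame operator} $FF^*=\sum_n f_nf_n^*$ has trace $N$, and $F$ is a UNTF when $FF^*=\frac NM\rmI$. The \textit{frame potential}~\cite{BF} and the \textit{distance from tightness} of $F$ are
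\begin{equation*}
\FP(F):=\norm{FF^*}_\HS^2,\qquad
\eta(F):=\norm{FF^*-\tfrac NM\rmI}_\HS=\bigl(\FP(F)-\tfrac{N^2}M\bigr)^{\frac12}.
\end{equation*}
Auto-tuning is gradient descent of $\FP$ over $\bbS_M^N$ with a fixed step size $t\in(0,\frac1{2N})$. The main result of~\cite{CFM} is its Corollary~8 (we use the numbering of the arXiv version). It states that if $M$ and $N$ are relatively prime and $\eta(F_0)^2\leq\frac2{M^3}$, then the iterates starting at $F_0$ converge to a UNTF $F_\infty$ with
\begin{equation}
\label{eq.CFM}
\norm{F_\infty-F_0}_\HS\leq\tfrac{4M^{20}N^{8.5}}{1-2Nt}\,\eta(F_0).
\end{equation}
The convergence is linear: each step multiplies $\eta^2$ by at most $1-t(1-2Nt)M^{-20}N^{-8}$. For $M$ and $N$ with a common factor, a weaker estimate is obtained there by interrupting the descent with jumps.

Other work on the Paulsen problem follows different routes. Bodmann and Casazza~\cite{BC} had already obtained a distance bound linear in the error for relatively prime $M$ and $N$, using a flow on tight frames. For real frames of any size, Kwok, Lau, Lee and Ramachandran~\cite{KLLR} bounded the distance by a multiple of the square root of the error, and Hamilton and Moitra~\cite{HM} found a much shorter proof based on Barthe's theorem on radial isotropic position. Mixon, Needham and Shonkwiler~\cite{MNS} recently gave a short proof of the optimal bound of this kind for complex frames. These square-root bounds do not concern auto-tuning, and they do not imply a linear estimate such as~\eqref{eq.CFM}. In the complex case, the continuous gradient flow of $\FP$ is also known to reach a UNTF from almost every starting point~\cite{MNSV}. To our knowledge, the argument of~\cite{CFM} is the only previous proof of the theorem above.

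That argument passes through frames which nearly split into two orthogonal subcollections. It first shows that the gradient is large when no such splitting exists~\cite[Theorem~5]{CFM}. It then excludes splittings by analyzing the approximate ranks and the potentials of the two subcollections~\cite[Theorem~7]{CFM}. We replace both steps by a single rounding argument. If the gradient is small, then each $f_n$ lies almost entirely on one side of any gap in the spectrum of $FF^*$. The sum of the eigenvalues above the gap therefore nearly counts vectors, and so is nearly an integer. But for an almost tight frame this sum is close to $jN/M$ for some $0<j<M$, which is not an integer in the relatively prime case.

Several ingredients are borrowed. Cutting the spectrum at a gap is an idea from~\cite{CFM}, and the arithmetic obstruction is the one used in~\cite{BC,CFM}. Rounding numbers in $[0,1]$ and comparing their sum with an integer is familiar from Kadison's work on diagonals of projections~\cite{Kadison}. The passage from a gradient inequality to convergence is the standard method of \L ojasiewicz and Polyak~\cite{AMA,Loj,Polyak}, which Bodmann and Haas~\cite{BH} applied to potentials on Parseval frames. Our contribution is the explicit inequality of Theorem~\ref{thm.rounding} and the shortcut it provides. The proofs below rely on none of the cited results.

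In Section~2 we estimate the effect of one step (Proposition~\ref{prop.step}) and prove the rounding inequality (Theorem~\ref{thm.rounding}). In Section~3 we turn lower bounds on the gradient into convergence (Proposition~\ref{prop.convergence}). Section~4 combines these three facts to prove the main theorem (Theorem~\ref{thm.coprime}) and its counterpart for arbitrary $M$ and $N$ (Theorem~\ref{thm.general}). For completeness, Section~3 also recovers the conditional convergence theorem of~\cite{CFM} (Theorem~\ref{thm.OP}), which is not needed for either of these.

\section{Two estimates for the gradient of the frame potential}

Given $F\in\bbS_M^N$, write $S:=FF^*$. Up to a factor of $4$, the gradient of $\FP$ over $\bbS_M^N$ is $G=\set{g_n}_{n=1}^N$, where
\begin{equation*}
g_n:=Sf_n-\ip{Sf_n}{f_n}f_n
\end{equation*}
is the component of $Sf_n$ orthogonal to $f_n$. As in~\cite{CFM}, a step of size $t$ replaces $F$ by $F(t)=\set{f_n(t)}_{n=1}^N\in\bbS_M^N$, where
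\begin{equation}
\label{eq.step}
f_n(t):=\cos(\norm{g_n}t)f_n-\sin(\norm{g_n}t)\tfrac{g_n}{\norm{g_n}}
\end{equation}
if $g_n\neq0$, and $f_n(t):=f_n$ if $g_n=0$.

\subsection{The effect of one step}

Our first estimate is a slightly sharper form of the bounds in~\cite[Theorem~2]{CFM}. It can be proved one vector at a time.

\begin{prop}
\label{prop.step}
For any $F\in\bbS_M^N$ and $t\in(0,\frac1{2N})$,
\begin{equation*}
\norm{F(t)-F}_\HS\leq t\norm{G}_\HS,\qquad
\eta(F(t))^2\leq\eta(F)^2-2t\norm{G}_\HS^2.
\end{equation*}
\end{prop}

\begin{proof}
The curve $\tau\mapsto f_n(\tau)$ has constant speed $\norm{g_n}$, which gives the first inequality. It also satisfies $\dot f_n(0)=-g_n$ and $\ddot f_n(\tau)=-\norm{g_n}^2f_n(\tau)$. Holding $S$ fixed, let $q_n(\tau):=\ip{Sf_n(\tau)}{f_n(\tau)}$. Since $0\leq S\leq N\rmI$,
\begin{equation*}
\dot q_n(0)=-2\norm{g_n}^2,\qquad
\ddot q_n(\tau)=2\ip{S\dot f_n(\tau)}{\dot f_n(\tau)}-2\norm{g_n}^2q_n(\tau)\leq2N\norm{g_n}^2.
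\end{equation*}
Thus $\Delta_n:=f_n(t)f_n(t)^*-f_nf_n^*$ satisfies
\begin{equation*}
\Tr(S\Delta_n)=q_n(t)-q_n(0)\leq(Nt^2-2t)\norm{g_n}^2,\qquad
\norm{\Delta_n}_\HS^2=2\sin^2(\norm{g_n}t)\leq2t^2\norm{g_n}^2.
\end{equation*}
The frame operator of $F(t)$ is $S+\sum_n\Delta_n$, and so
\begin{equation*}
\FP(F(t))-\FP(F)\leq2\sum_{n=1}^N\Tr(S\Delta_n)+N\sum_{n=1}^N\norm{\Delta_n}_\HS^2
\leq-4t(1-Nt)\norm{G}_\HS^2\leq-2t\norm{G}_\HS^2.\qedhere
\end{equation*}
\end{proof}

\subsection{A lower bound by rounding}

Let $\lambda_1\geq\dots\geq\lambda_M$ be the eigenvalues of $S$, with orthonormal eigenvectors $e_1,\dotsc,e_M$. Throughout, the index $j$ ranges over $1,\dotsc,M-1$. Let $d_j:=\lambda_j-\lambda_{j+1}$ be the $j$th gap, and let $Q_j$ be the orthogonal projection onto the span of $e_1,\dotsc,e_j$. Finally, let $\rho(x)$ be the distance from a real number $x$ to $\bbZ$, and note that $\rho(x+y)\leq\rho(x)+\rho(y)$.

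\begin{thm}
\label{thm.rounding}
For any $F\in\bbS_M^N$,
\begin{equation}
\label{eq.rounding}
2\norm{G}_\HS^2
\geq\sum_jd_j^2\sum_{n=1}^N\rho\bigl(\norm{Q_jf_n}^2\bigr)
\geq\sum_jd_j^2\,\rho(\lambda_1+\dots+\lambda_j).
\end{equation}
\end{thm}

\begin{proof}
Fix $n$. The numbers $p_m:=\abs{\ip{f_n}{e_m}}^2$ sum to $1$, and $\norm{g_n}^2=\norm{Sf_n}^2-\ip{Sf_n}{f_n}^2$ is the variance of the eigenvalues with respect to these weights. Since the gaps are nonnegative,
\begin{equation*}
\norm{g_n}^2
=\sum_{m<m'}p_mp_{m'}(\lambda_m-\lambda_{m'})^2
\geq\sum_{m<m'}p_mp_{m'}\sum_{m\leq j<m'}d_j^2
=\sum_jd_j^2\,\norm{Q_jf_n}^2\bigl(1-\norm{Q_jf_n}^2\bigr).
\end{equation*}
As $2x(1-x)\geq\rho(x)$ on $[0,1]$, summing over $n$ gives the first inequality. The second holds because $\rho$ is subadditive and $\sum_n\norm{Q_jf_n}^2=\Tr(Q_jS)=\lambda_1+\dots+\lambda_j$.
\end{proof}

To compare~\eqref{eq.rounding} with $\eta=\eta(F)$, put $\mu_m:=\lambda_m-\frac NM$ and $s_j:=\mu_1+\dots+\mu_j$. The $\mu_m$ are nonincreasing, their sum is $0$, and the sum of their squares is $\eta^2$. In particular, $0\leq2s_j=\sum_{m\leq j}\mu_m-\sum_{m>j}\mu_m$. The Cauchy--Schwarz inequality and summation by parts therefore give, respectively,
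\begin{equation}
\label{eq.partial sums}
0\leq s_j\leq\tfrac12M^{\frac12}\eta,\qquad
\sum_jd_js_j=\eta^2.
\end{equation}
It follows that $\eta^4\leq\bigl(\sum_jd_j^2\bigr)\bigl(\sum_js_j^2\bigr)\leq\frac14M^2\eta^2\sum_jd_j^2$, whence
\begin{equation}
\label{eq.gaps}
\sum_jd_j^2\geq\tfrac4{M^2}\eta^2.
\end{equation}

\section{From gradient inequalities to convergence}

From now on, fix $t\in(0,\frac1{2N})$ and $F_0\in\bbS_M^N$, and define $F_{k+1}:=F_k(t)$ by~\eqref{eq.step}. Write $G_k$ for the gradient at $F_k$, and let $\eta_k:=\eta(F_k)$. By Proposition~\ref{prop.step}, the sequence $\eta_k$ is nonincreasing. The next result is the usual \L ojasiewicz argument, with its constants made explicit.

\begin{prop}
\label{prop.convergence}
Let $c,\alpha\in(0,1]$, and suppose that $\norm{G_k}_\HS\geq c\,\eta_k^{2-\alpha}$ for all $k<K$. Then
\begin{equation*}
\norm{F_K-F_0}_\HS\leq\tfrac1{c\alpha}\eta_0^\alpha,
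\qquad\text{and if $\alpha=1$, then also}\qquad
\eta_K\leq(1-2tc^2)^{\frac K2}\eta_0.
\end{equation*}
If the hypothesis holds for every $k$, then $F_\infty:=\lim_kF_k$ exists and is a UNTF, and $\norm{F_\infty-F_k}_\HS\leq\frac1{c\alpha}\eta_k^\alpha$ for all $k$.
\end{prop}

\begin{proof}
For $k<K$, Proposition~\ref{prop.step} and the convexity of $x\mapsto x^{2/\alpha}$ give
\begin{equation*}
2c\,\eta_k^{2-\alpha}\norm{F_{k+1}-F_k}_\HS
\leq2t\norm{G_k}_\HS^2
\leq\eta_k^2-\eta_{k+1}^2
\leq\tfrac2\alpha\eta_k^{2-\alpha}(\eta_k^\alpha-\eta_{k+1}^\alpha).
\end{equation*}
Hence $\norm{F_{k+1}-F_k}_\HS\leq\frac1{c\alpha}(\eta_k^\alpha-\eta_{k+1}^\alpha)$; this is also true when $\eta_k=0$, for then $G_k=0$. These bounds telescope, giving the distance estimates and, if they hold for every $k$, the existence of $F_\infty$. In that case the middle inequality forces $G_k\to0$, so $\eta_k\to0$ and $F_\infty$ is a UNTF. When $\alpha=1$, the middle inequality also gives $\eta_{k+1}^2\leq(1-2tc^2)\eta_k^2$.
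\end{proof}

A reader interested only in the main theorem may now go to Section~4. In the rest of this section, we show that Theorem~\ref{thm.rounding} also yields the sufficient condition for linear convergence found in~\cite{CFM}.

\begin{defn}[\cite{CFM}]
We call $F\in\bbS_M^N$ \emph{$\varepsilon$-orthogonally partitionable} ($\varepsilon$-OP) if its indices can be divided into nonempty sets $\cI$ and $\cJ$ so that $\abs{\ip{f_n}{f_{n'}}}<\varepsilon$ whenever $n\in\cI$ and $n'\in\cJ$. It is \emph{orthogonally partitionable} if these inner products can all be made zero.
\end{defn}

\begin{thm}
\label{thm.OP}
Let $\varepsilon\in(0,1]$ and $\eta_0\leq\frac N{2M}$. If none of $F_0,\dotsc,F_{K-1}$ is $\varepsilon$-OP, then
\begin{equation*}
\norm{F_K-F_0}_\HS\leq\tfrac M\varepsilon\eta_0,\qquad
\eta_K\leq\bigl(1-\tfrac{2t\varepsilon^2}{M^2}\bigr)^{\frac K2}\eta_0.
\end{equation*}
If no iterate is $\varepsilon$-OP, then the iterates converge to a UNTF within $\frac M\varepsilon\eta_0$ of $F_0$.
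\end{thm}

\begin{proof}
Let $F$ be an iterate that is not $\varepsilon$-OP. Then $\lambda_M\geq\frac NM-\eta_0\geq\frac N{2M}$. In particular $S$ is invertible, so $N\geq M$ and $\lambda_M\geq\frac12$. Fix $j$, let $\cI:=\set{n:\norm{Q_jf_n}^2\leq\frac12}$, and let $\cJ$ be its complement. The inner sum in~\eqref{eq.rounding} is
\begin{equation*}
r_j:=\sum_{n\in\cI}\norm{Q_jf_n}^2+\sum_{n\in\cJ}\norm{(\rmI-Q_j)f_n}^2.
\end{equation*}
If $\cI$ or $\cJ$ is empty, then $r_j$ is a nonempty sum of eigenvalues, so $r_j\geq\frac12$. Otherwise, there are $n\in\cI$ and $n'\in\cJ$ with
\begin{equation*}
\varepsilon\leq\abs{\ip{f_n}{f_{n'}}}\leq\norm{Q_jf_n}+\norm{(\rmI-Q_j)f_{n'}}\leq(2r_j)^{\frac12}.
\end{equation*}
In both cases $r_j\geq\frac{\varepsilon^2}2$, so~\eqref{eq.rounding} and~\eqref{eq.gaps} give $\norm{G}_\HS\geq\frac\varepsilon M\eta(F)$. Apply Proposition~\ref{prop.convergence} with $c=\frac\varepsilon M$ and $\alpha=1$.
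\end{proof}

This implies~\cite[Theorem~6]{CFM}, which has the same hypotheses, with the larger constant $\frac{4M^4N^{1/2}}{(1-2Nt)\varepsilon^2}$ in place of $\frac M\varepsilon$ and the smaller decrement $\frac{t(1-2Nt)\varepsilon^2}{M^4}$ in place of $\frac{2t\varepsilon^2}{M^2}$.

\section{Convergence of auto-tuning and the Paulsen problem}

In this section we assume that $\eta_0^2\leq\frac2{M^3}$. Every iterate $F$ then has $\eta(F)^2\leq\frac2{M^3}$, and so by~\eqref{eq.partial sums}, its eigenvalues satisfy
\begin{equation}
\label{eq.window}
\lambda_1+\dots+\lambda_j=\tfrac{jN}M+s_j,\qquad 0\leq s_j\leq\tfrac1{\sqrt2\,M}.
\end{equation}
It remains only to see how close these numbers can be to integers.

\subsection{Case I: relatively prime $M$ and $N$}

\begin{thm}
\label{thm.coprime}
Let $M$ and $N$ be relatively prime, let $t\in(0,\frac1{2N})$, and let $F_0\in\bbS_M^N$ satisfy $\eta(F_0)^2\leq\frac2{M^3}$. Then the iterates $F_{k+1}=F_k(t)$ converge to a UNTF $F_\infty$, and for every $k\geq0$,
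\begin{equation*}
\eta(F_k)\leq\bigl(1-\tfrac t{M^3}\bigr)^{\frac k2}\eta(F_0),\qquad
\norm{F_\infty-F_k}_\HS\leq\sqrt2\,M^{\frac32}\eta(F_k).
\end{equation*}
\end{thm}

\begin{proof}
Let $F$ be any iterate. For $0<j<M$, the fraction $\frac{jN}M$ is not an integer, so it is at least $\frac1M$ away from $\bbZ$. By~\eqref{eq.window}, $\rho(\lambda_1+\dots+\lambda_j)\geq\frac1M-\frac1{\sqrt2\,M}\geq\frac1{4M}$. Thus~\eqref{eq.rounding} and~\eqref{eq.gaps} give
\begin{equation*}
2\norm{G}_\HS^2\geq\tfrac1{4M}\sum_jd_j^2\geq\tfrac1{M^3}\eta(F)^2.
\end{equation*}
Apply Proposition~\ref{prop.convergence} with $c=(2M^3)^{-\frac12}$ and $\alpha=1$.
\end{proof}

Taking $k=0$ in the second estimate gives~\eqref{eq.CFM} with the constant $\sqrt2\,M^{3/2}$, which depends on neither $N$ nor $t$. The first estimate improves the linear rate quoted in the introduction.

\subsection{Case II: arbitrary $M$ and $N$}

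When $M$ and $N$ have a common factor, some of the fractions $\frac{jN}M$ are integers. The excess $s_j$ then keeps the partial sum away from $\bbZ$, at the cost of one more power of $\eta$.

\begin{thm}
\label{thm.general}
Let $t\in(0,\frac1{2N})$, and let $F_0\in\bbS_M^N$ satisfy $\eta(F_0)^2\leq\frac2{M^3}$. Then the iterates $F_{k+1}=F_k(t)$ converge to a UNTF $F_\infty$ with
\begin{equation*}
\norm{F_\infty-F_0}_\HS\leq\sqrt{10}\,M^{\frac34}\eta(F_0)^{\frac12}.
\end{equation*}
\end{thm}

\begin{proof}
Let $F$ be any iterate, and write $\eta=\eta(F)$. Every integer is a multiple of $\frac1M$, so~\eqref{eq.window} gives
\begin{equation*}
\rho(\lambda_1+\dots+\lambda_j)\geq\min\bigl\{s_j,\tfrac1M-s_j\bigr\}\geq(\sqrt2-1)s_j\geq\tfrac25s_j.
\end{equation*}
Hence $\sum_jd_j^2s_j\leq5\norm{G}_\HS^2$ by~\eqref{eq.rounding}. By~\eqref{eq.partial sums} and the Cauchy--Schwarz inequality,
\begin{equation*}
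\eta^4=\Bigl(\sum_jd_js_j\Bigr)^2\leq\Bigl(\sum_jd_j^2s_j\Bigr)\Bigl(\sum_js_j\Bigr)\leq\tfrac52M^{\frac32}\eta\,\norm{G}_\HS^2.
\end{equation*}
That is, $\norm{G}_\HS\geq c\,\eta^{\frac32}$ with $c=(\frac25)^{\frac12}M^{-\frac34}$. Apply Proposition~\ref{prop.convergence} with $\alpha=\frac12$.
\end{proof}

For $M$ and $N$ not relatively prime, \cite[Theorem~11]{CFM} assumes $\eta_0\leq(2^{21}M^{27}N^{14})^{-1}$. It produces, within distance $3M^{6/7}N^{1/2}\eta_0^{1/7}$ of $F_0$, either a UNTF or an orthogonally partitionable frame whose parts have equal redundancy. That hypothesis implies ours, and since $\eta_0\leq1$ and $N\geq2$, we have $\sqrt{10}\,M^{3/4}\eta_0^{1/2}\leq3M^{6/7}N^{1/2}\eta_0^{1/7}$. So Theorem~\ref{thm.general} implies that result, always with the first alternative, and with no jumps or recursion on subframes.

The exponent $\frac12$ cannot be improved in general, by~\cite[Example~9]{CFM}. As a bound on the distance to the set of UNTFs, Theorem~\ref{thm.general} does not improve on~\cite{HM,MNS}; its point is that auto-tuning itself attains this exponent. Its gradient inequality, $\norm{G}_\HS\geq c\,(\eta^2)^{3/4}$, is an explicit inequality of the type known for squared norms of moment maps~\cite{Fisher,Neeman}. Finally, some bound on $\eta_0$ is necessary in both theorems: the frame $\set{e_1,e_1,e_2}\in\bbS_2^3$ is fixed by the iteration, and it has $\eta^2=\frac4{M^3}$.

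\end{document}
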